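\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\hreg}{\h_{\mathrm{reg}}}
\newcommand{\C}{\mathbb C}
\newcommand{\grad}{\nabla}

\title{Polynomial twisted periods and the Sugawara construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arakawa and Yan recently proved the conjecture of Kang, Lawrie, and
Song, which presents Zhu's $C_2$-algebra of a simply-laced affine
vertex algebra at a boundary admissible level as the Jacobian ring of a
lifted polynomial twisted period. We give a simpler proof. One
computation with the Sugawara formula for the translation operator
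shows both that the generating singular vector survives in the
$C_2$-algebra and that its image solves the twisted-period equation.
Apart from textbook material, the only input is the Kac--Wakimoto
description of the maximal ideal. The presentations for
Drinfeld--Sokolov reductions and for non-simply-laced types follow.
\end{abstract}

\maketitle

\section{Introduction}

The orbit space of a finite Coxeter group has flat coordinates, found
by Saito, Yano, and Sekiguchi \cite{SYS}, and a Frobenius structure,
found by Dubrovin \cite{Dub1}. Twisted periods are the solutions of a
one-parameter system of second-order equations that Dubrovin
\cite{Dub2} attached to this structure. Feigin and Silantyev \cite{FS}
determined the invariant polynomial solutions and showed that Dunkl
operators annihilate their first derivatives.

Kang, Lawrie, and Song \cite{KLS} met these polynomials in their study
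of the Argyres--Douglas theories $\mathcal D_p(G)$. The 4d/2d
correspondence \cite{BLLPRvR} assigns to such a theory a boundary
admissible affine vertex algebra $V$; see \cite{SXY}. They conjectured
that Zhu's $C_2$-algebra $R_V$ \cite{Zhu}, nilpotent elements included,
is the Jacobian ring of a single twisted period. Arakawa and Yan
\cite{AY} proved the conjecture. Our aim is to give a simpler proof of
their theorem.

To state it, let $\g$ be a complex simple Lie algebra with adjoint
group $G$, Cartan subalgebra $\h$, Weyl group $W$, and dual Coxeter
number $h^\vee$. Let $V^k(\g)$ be the universal affine vertex algebra
of level $k$, and $L_k(\g)$ its simple quotient. We write $J_Q$ for the
ideal generated by the first derivatives of a polynomial $Q$.

\begin{theorem}[Arakawa--Yan \cite{AY}; conjectured in \cite{KLS}]
\label{th:main1}
Suppose that $\g$ is simply-laced and that
\begin{equation}\label{eq:level}
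k+h^\vee=\frac{h^\vee}{p},\qquad p\geq2,\qquad \gcd(p,h^\vee)=1.
\end{equation}
Up to a scalar, there is exactly one nonzero $W$-invariant polynomial
twisted period $q$ on $\h$ of degree $p+1$ and parameter $p/h^\vee$.
If $P\in\C[\g]^G$ is the invariant extending $q$, then
\[
R_{L_k(\g)}\cong\C[\g]/J_P
\]
as graded Poisson algebras, where $\C[\g]$ has the Kirillov--Kostant
bracket.
\end{theorem}

The proof in \cite{AY} starts from the theorem of Kac and Wakimoto
\cite{KW} that one singular vector generates the maximal ideal of
$V^k(\g)$. It then calls on three further results. The image of this
vector in the $C_2$-algebra is nonzero by the main result of Arakawa,
Jiang, and Moreau \cite[Theorem~1.2]{AJM}, whose proof is a detailed
analysis of PBW monomials. The image satisfies a differential equation
by the radial identity of Adamovi\'c, Dai, and Sun
\cite[Lemma~2.1]{ADS}. Finally, the solution is identified by the
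classification \cite[Theorem~4.8]{FS}, which rests on the Frobenius
structure.

We keep the Kac--Wakimoto theorem and use none of the other three. We
apply the Sugawara formula for the translation operator to the singular
vectors and evaluate the leading PBW symbol on arcs
$x_0+x_1t+\cdots$ in $\h$. This gives one equation, \eqref{eq:key}
below. It forces the symbol to depend on $x_0$ alone, which yields the
nonvanishing, and what then remains of it is the twisted-period
equation. Uniqueness takes a few lines, by evaluation at an eigenvector
of a Coxeter element.

Several ingredients are borrowed. The relation we start from is the one
behind the Knizhnik--Zamolodchikov equation \cite{KZ}. The idea of
using it, together with symbols on the arc space, to study singular
vectors comes from \cite{AJM}. That the $C_2$-image of a singular
vector solves a Casimir equation on $\h$ was found in \cite{ADS}.
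Step~1 below, and the passage from the differential equation to a
potential in Step~4, follow \cite{AY}; for the latter see also
\cite[Proposition~4.1]{FS}. Our contribution is the restriction to arcs
in $\h$, which makes one short computation do the work of both
\cite[Theorem~1.2]{AJM} and \cite[Lemma~2.1]{ADS}.

For completeness we also deduce the two companion results of \cite{AY}.
The first concerns the Drinfeld--Sokolov reduction at a nilpotent
element $f$, with Slodowy slice $\mathcal S_f\subset\g$.

\begin{theorem}[\cite{AY}]\label{th:main2}
In the setting of Theorem~\ref{th:main1}, let $f$ be a nilpotent
critical point of $P$, and let $P_f$ be the restriction of $P$ to
$\mathcal S_f$. There is an isomorphism of Poisson algebras
\[
R_{H^0_{DS,f}(L_k(\g))}\cong\C[\mathcal S_f]/J_{P_f}.
\]
\end{theorem}

The second, Theorem~\ref{th:non}, treats non-simply-laced $\g$.

\section{Polynomial twisted periods}\label{sec:periods}

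Until Section~\ref{sec:nonsimply} we work under the hypotheses of
Theorem~\ref{th:main1}, and we put $\kappa=k+h^\vee=h^\vee/p$.
Gradients are taken with respect to the invariant form $(\cdot,\cdot)$
for which long roots have squared length two. For a root $\alpha$,
define $\alpha^\sharp\in\h$ by $(\alpha^\sharp,u)=\alpha(u)$. For
$\alpha>0$, take root vectors $e_\alpha,f_\alpha$ of weights
$\pm\alpha$ with $(e_\alpha,f_\alpha)=1$. Let $\hreg$ be the set of
regular elements of $\h$.

A polynomial $q$ on $\h$ is a \emph{twisted period} with parameter
$1/\kappa=p/h^\vee$ if $\phi=\grad q$ satisfies
\begin{equation}\label{eq:twisted}
\kappa\,\partial_u\phi(z)
=\sum_{\alpha>0}\frac{\alpha(u)\,\alpha(\phi(z))}{\alpha(z)}\,
\alpha^\sharp,
\qquad z\in\hreg,\quad u\in\h.
\end{equation}
Existence in Theorem~\ref{th:main1} will come out of
Section~\ref{sec:affine}. Uniqueness is a special case of
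\cite[Theorem~4.8]{FS}. We prove it directly, by a device familiar from
Springer's theory of regular elements \cite{Spr}.

\begin{lemma}\label{lem:unique}
The $W$-invariant twisted periods with parameter $p/h^\vee$ that are
homogeneous of degree $p+1$ form a space of dimension at most one.
\end{lemma}

\begin{proof}
Let $c\in W$ be a Coxeter element. Since $\g$ is simply-laced, $c$ has
order $h^\vee$. The number $\zeta=e^{2\pi i/h^\vee}$ is a simple
eigenvalue of $c$, with an eigenvector $z\in\hreg$
\cite[Ch.~V, \S6.2]{Bou}. The characteristic polynomial of $c$ is
rational, so the Galois conjugate $\zeta^p$ is also a simple
eigenvalue. For $q$ as in the lemma,
\[
c\,\grad q(z)=\grad q(\zeta z)=\zeta^p\,\grad q(z),
\]
so $\grad q(z)$ lies on a fixed line. By \eqref{eq:twisted}, this value
determines all derivatives of $\grad q$ at $z$, and hence determines
$q$.
\end{proof}

\section{Proof of the affine presentation}\label{sec:affine}

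Write $a(n)=at^n$, and identify $V^k(\g)$ with the algebra
$U=U(t^{-1}\g[t^{-1}])$. The projection of $V^k(\g)$ onto its
$C_2$-algebra is the algebra homomorphism
\[
\sigma:U\longrightarrow\C[\g],\qquad
\sigma(a(-1))=(a,\cdot),\qquad \sigma(a(-n))=0\quad(n\geq2).
\]
If $I_k$ is the kernel of $V^k(\g)\to L_k(\g)$, then
$R_{L_k(\g)}=\C[\g]/\sigma(I_k)$ as graded Poisson algebras. So we must
show that $\sigma(I_k)=J_P$.

Let $U_d$ be the span of products of at most $d$ negative modes. We
regard the degree $d$ symbol $\sigma_d(w)$ of $w\in U_d$ as a
polynomial function of an arc $x=\sum_{n\geq0}x_nt^n\in\g[[t]]$, by
letting $a(-n-1)$ be the function $(a,x_n)$. A vector $w$ of conformal
weight $p$ lies in $U_p$, and $\sigma_p(w)(x)=\sigma(w)(x_0)$.

The translation operator $T$, the modes $b(n)$ with $n\geq0$, and the
commutator with $b(-1)$ in $U$ all preserve $U_d$ and act on symbols by
derivations. (For $b(n)$, the central terms and the terms still
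containing a nonnegative mode have lower PBW degree.) Checking on the
generators $a(-m)$, we see that they act as the derivatives along the
following vector fields:
\begin{equation}\label{eq:fields}
T:\ x'=\frac{dx}{dt},\qquad\quad
b(n):\ [x,bt^n],\qquad\quad
[b(-1),\,\cdot\,]:\ \Bigl[\frac{x-x_0}{t},\,b\Bigr].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main1}]
\noindent
\emph{Step 1: generators of the maximal ideal.}
We use the following theorem of Kac and Wakimoto
\cite[\S2, Corollary~1]{KW}. If $\lambda$ is an admissible weight, then
the maximal proper submodule of the Verma module $M(\lambda)$ is
generated by singular vectors of weights
$\lambda-\langle\lambda+\widehat\rho,\gamma^\vee\rangle\gamma$, where
$\gamma$ runs over the simple roots of the integral root system of
$\lambda$.

For $\lambda=k\Lambda_0$ we have
$\langle\lambda+\widehat\rho,(\alpha+n\delta)^\vee\rangle
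=\langle\rho,\alpha^\vee\rangle+nh^\vee/p$, so $\alpha+n\delta$ is
integral exactly when $p$ divides $n$. The simple integral roots are
the simple roots of $\g$ and $p\delta-\theta$, where $\theta$ is the
highest root. The weight $\lambda+\widehat\rho$ takes the value $1$ on
each of their coroots, and $\lambda$ is admissible. The singular
vectors for the simple roots of $\g$ generate the kernel of
$M(\lambda)\to V^k(\g)$. Thus $I_k$ is generated by one singular
vector, of conformal weight $p$ and $\h$-weight $\theta$. It is
nonzero, because $L_k(\g)\neq V^k(\g)$ by the character formula in
\cite[\S2]{KW}.

Under $\g$ this vector generates a copy $\{v_a\mid a\in\g\}$ of the
adjoint representation, with
\begin{equation}\label{eq:singular}
b(0)v_a=v_{[b,a]},\qquad b(n)v_a=0\quad(n\geq1).
\end{equation}
By the PBW theorem $I_k=\sum_aUv_a$. Hence $\sigma(I_k)$ is the ideal
generated by the $\sigma(v_a)$.

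\medskip
\noindent
\emph{Step 2: the leading symbol.}
Let $d$ be minimal such that every $v_a$ lies in $U_d$. Define
$F:\g[[t]]\to\g$ by
\[
(F(x),a)=\sigma_d(v_a)(x).
\]
This is a homogeneous polynomial map of degree $d$ that depends only on
$x$ modulo $t^p$, and it is nonzero by the choice of $d$. By
\eqref{eq:fields} and \eqref{eq:singular}, its differential satisfies
\begin{equation}\label{eq:equivariance}
dF_x([x,y])=[F(x),y_0],\qquad x,y\in\g[[t]].
\end{equation}
In other words, $F$ is equivariant for the connected group
$G_p=G(\C[t]/t^p)$, which acts on the target through $G$. Taking
$y\in\h$ in \eqref{eq:equivariance} shows that $F$ maps $\h[[t]]$ to
$\h$.

\medskip
\noindent
\emph{Step 3: the Sugawara formula on arcs in $\h$.}
For dual bases $b_i,b^i$ of $\g$, the Sugawara formula reads
$\kappa T=\sum_{n\geq0}\sum_ib_i(-n-1)b^i(n)$. Apply it to $v_a$ with
$a\in\h$. By \eqref{eq:singular},
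\[
\kappa Tv_a=\sum_{\alpha>0}\alpha(a)
\bigl(e_\alpha(-1)v_{f_\alpha}-f_\alpha(-1)v_{e_\alpha}\bigr),
\]
which we rewrite in the algebra $U$ as
\begin{equation}\label{eq:sugawara}
\kappa Tv_a-\sum_{\alpha>0}\alpha(a)\,[e_\alpha(-1),v_{f_\alpha}]
=\sum_{\alpha>0}\alpha(a)
\bigl(v_{f_\alpha}e_\alpha(-1)-f_\alpha(-1)v_{e_\alpha}\bigr).
\end{equation}
Every term on the left lies in $U_d$. Expand the right-hand side in a
PBW basis with the $f$-modes first, the Cartan modes next, and the
$e$-modes last. Since the $f$-modes and the $e$-modes each span a Lie
subalgebra, every monomial that occurs contains a root vector. So the
degree $d$ symbol of \eqref{eq:sugawara} vanishes on $\h[[t]]$.

Let $x\in\h[[t]]$ with $x_0\in\hreg$. Then $\alpha(x)$ is invertible in
$\C[[t]]$, and
\[
\Bigl[\frac{x-x_0}{t},\,e_\alpha\Bigr]=[x,y]
\qquad\text{for}\qquad
y=\frac{\alpha(x)-\alpha(x_0)}{t\,\alpha(x)}\,e_\alpha,
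\qquad
y_0=\frac{\alpha(x_1)}{\alpha(x_0)}\,e_\alpha.
\]
By \eqref{eq:fields} and \eqref{eq:equivariance}, the symbol of
$[e_\alpha(-1),v_{f_\alpha}]$ therefore takes at $x$ the value
\[
([F(x),y_0],f_\alpha)=\frac{\alpha(x_1)\,\alpha(F(x))}{\alpha(x_0)}.
\]
The symbol of $Tv_a$ takes the value $(dF_x(x'),a)$. As $a\in\h$ is
arbitrary, we obtain
\begin{equation}\label{eq:key}
\kappa\,dF_x(x')
=\sum_{\alpha>0}\frac{\alpha(x_1)\,\alpha(F(x))}{\alpha(x_0)}\,
\alpha^\sharp .
\end{equation}

Suppose that $F|_{\h[[t]]}$ depends on some $x_m$ with $m\geq1$, and
take $m$ maximal. The left-hand side of \eqref{eq:key} then depends on
$x_{m+1}$, through the nonzero term
$\kappa(m+1)(\partial F/\partial x_m)\,x_{m+1}$. The right-hand side
does not, a contradiction. Hence $F(x)=\phi(x_0)$ on $\h[[t]]$, for a
$W$-equivariant polynomial map $\phi:\h\to\h$ that is homogeneous of
degree $d$. For $x=z+ut$, equation \eqref{eq:key} is exactly
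\eqref{eq:twisted}.

\medskip
\noindent
\emph{Step 4: the potential.}
By \eqref{eq:twisted}, $(\partial_u\phi,a)$ is symmetric in $u,a\in\h$.
So $\phi=\grad q$, where $q(z)=(z,\phi(z))/(d+1)$ is a $W$-invariant
twisted period. By Chevalley's theorem $q$ extends to
$P\in\C[\g]^G$. Invariance gives $\grad P(\h)\subset\h$, so
$\grad P|_\h=\phi$.

The maps $F$ and $x\mapsto\grad P(x_0)$ are thus $G_p$-equivariant and
agree on $\h[t]/t^p$. The action map
$G_p\times\h[t]/t^p\to\g[t]/t^p$ is dominant: its differential at
$(1,z)$ is onto for $z\in\hreg$, because $[\g,z]+\h=\g$. Therefore
\[
F(x)=\grad P(x_0)\qquad\text{for all }x\in\g[[t]].
\]
Since $F\neq0$, we have $q\neq0$. Moreover, $F$ involves only the modes
$a(-1)$, so its degree $d$ equals its conformal weight $p$. Hence $q$
has degree $p+1$, and
\[
\sigma(v_a)=(\grad P,a)=\partial_aP\qquad(a\in\g).
\]
By Step~1, $\sigma(I_k)=J_P$. Together with Lemma~\ref{lem:unique},
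this proves the theorem.
\end{proof}

\begin{remark}
The same argument reproves \cite[Theorem~1.2]{AJM} at every level with
$\kappa\neq0$. Let $E$ be the irreducible $\g$-module generated by a
homogeneous singular vector, and let $F$ take values in $E^*$. On
$\h[[t]]$ it vanishes on the nonzero weight spaces of $E$. For $w\in E$
of weight zero, \eqref{eq:key} becomes
\[
\kappa\,\langle dF_x(x'),w\rangle
=\sum_{\alpha>0}\frac{\alpha(x_1)}{\alpha(x_0)}\,
\langle F(x),e_\alpha(0)f_\alpha(0)w\rangle .
\]
As above, $F(x)=F(x_0)$ on $\h[[t]]$ and then on $\g[[t]]$. So $\sigma$
is nonzero, and hence injective, on $E$.
\end{remark}

\section{Restriction to Slodowy slices}\label{sec:slices}

Here we only rephrase the transversality argument of \cite{Kang} and
\cite{AY}. The additional input is Arakawa's theorem
\cite[Corollary~4.5.10 and Theorem~4.6.1]{Ara} that
\[
R_{H^0_{DS,f}(L_k(\g))}\cong
R_{L_k(\g)}\otimes_{\C[\g]}\C[\mathcal S_f]
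\]
as Poisson algebras, with the bracket on the right induced by that of
the slice.

\begin{proof}[Proof of Theorem~\ref{th:main2}]
By Theorem~\ref{th:main1}, it suffices to show that
$J_P\,\C[\mathcal S_f]=J_{P_f}$. The slice is transverse to the
$G$-orbits \cite{GG}, so the action map
$\mu:G\times\mathcal S_f\to\g$ is smooth. Hence $\mu^*\Omega^1_\g$ is
locally a direct summand of $\Omega^1_{G\times\mathcal S_f}$, and
$\mu^*J_P$ generates the ideal of zeros of $d(P\circ\mu)$. Since
$P(\mu(g,x))=P_f(x)$, this ideal is also generated by $J_{P_f}$. Now
restrict to $\{1\}\times\mathcal S_f$.
\end{proof}

\section{Non-simply-laced principal boundary levels}
\label{sec:nonsimply}

Now let $\g$ be non-simply-laced, with lacing number $r^\vee$.

\begin{theorem}[\cite{AY}]\label{th:non}
Assume \eqref{eq:level} and $\gcd(p,r^\vee)=1$. The isomorphisms of
Theorems~\ref{th:main1} and~\ref{th:main2} hold for some nonzero
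homogeneous $P\in\C[\g]^G$ of degree $p+1$. The first derivatives of
$q=P|_\h$ are annihilated by the Dunkl operators
\[
D_u=\partial_u-\sum_{\alpha>0}\frac{p\,(\alpha,\alpha)}{2h^\vee}\,
\frac{\alpha(u)}{\alpha(z)}\,(1-s_\alpha),\qquad u\in\h.
\]
\end{theorem}

\begin{proof}
The coroot of $\alpha+n\delta$ is now
$\alpha^\vee+2nK/(\alpha,\alpha)$. As $p$ is prime to $r^\vee h^\vee$,
this root is still integral exactly when $p$ divides $n$. Since
$\theta$ is long, the conclusion of Step~1 is the same. The rest of the
construction of $P$, and Section~\ref{sec:slices}, make no use of root
lengths. Finally, for $a\in\h$ and $\phi=\grad q$, the $W$-invariance
of $q$ gives
\[
(1-s_\alpha)\,\partial_aq
=\frac{2\,\alpha(a)\,\alpha(\phi)}{(\alpha,\alpha)}.
\]
So $\kappa D_u\partial_aq=0$ is \eqref{eq:twisted} paired with $a$.
\end{proof}

\end{document}
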